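\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Exact Equilibria in Trading Networks with Nonlinear Frictions\\
in Time Independent of the Valuations}
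\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oki and Sato showed that the minimum equilibrium price vector of a multi-unit trading network with piecewise-linear transfers can be reached in finitely many iterations. They asked for polynomial iteration bounds and for an extension to more general transfers. We give a deterministic algorithm that achieves both. For $m$ trades of capacity at most $C$, it returns the exact minimum equilibrium price vector after $O(m^3\log(mC))$ iterations. In total it uses $\poly(m,\log C,\log\Gamma)$ arithmetic operations and oracle calls, where $\Gamma$ bounds the ratio between the marginal transfers of the two parties to a trade. The valuations may take arbitrary real values, and the transfers may be nonlinear. The dependence on $\log C$ is necessary. So is access to valuations beyond the demand-type oracles of Oki and Sato, with which $\Omega(C)$ queries are needed. The algorithm also applies to single-seller markets with substitutes and complements.
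\end{abstract}

\section{Introduction}

Fees, taxes, and subsidies separate what a buyer pays from what a seller receives. In a trading network~\citep{HKNOW2013}, this difference is passed along every chain of intermediaries. Equilibria still exist under substitutability conditions~\citep{FJJT2019}, but they need not maximize welfare~\citep{S2022}, so the usual optimization methods do not find them.

\citet{OS2026} give an ascending procedure for multi-unit networks with piecewise-linear transfers. Their main theorem states that it reaches the minimum equilibrium price vector after finitely many iterations. Their concluding section asks for polynomial iteration bounds and for transfers that are not piecewise linear.

Two obstacles arise. First, quantities are written in binary, so demand can change exponentially often along a price path. Second, a method that only approximates prices cannot tell when to stop. Real marginal values can be arbitrarily close to each other, and with nonlinear transfers there is no grid to which an approximation can be rounded. We overcome both obstacles.

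\subsection{Our Main Results}

Let $m$ be the number of trades and $C$ the largest capacity. Let $\Gamma$ bound the factor by which a price change can affect one party to a trade more than the other. For example, $\Gamma=2$ covers every seller fee whose marginal rate lies between $0$ and $50$ percent.

\begin{enumerate}
\item \textbf{An exact polynomial algorithm.}
We compute the minimum equilibrium price vector in $O(m^3\log(mC))$ iterations and $\poly(m,\log C,\log\Gamma)$ operations (Theorem~\ref{thm:main}). The bound does not involve the magnitudes or the precision of the valuations. The transfers are accessed only by evaluating them and their inverses, and they need not be piecewise linear.

\item \textbf{Lower bounds.}
Already for one frictionless trade, $\Omega(\log C)$ value queries are necessary. With only the three demand-type oracles of \citet{OS2026}, $\Omega(C)$ queries are necessary (Proposition~\ref{prop:lower}).

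\item \textbf{Single-seller markets.}
The same guarantee holds for markets with substitutes and complements~\citep{SY2009,SY2015} under bidder-specific nonlinear payments (Theorem~\ref{thm:single}).
\end{enumerate}

Thus, whenever $\Gamma\le 2^{\poly(m)}$, the whole computation is strongly polynomial apart from the unavoidable dependence on $\log C$. We do not know whether $\log\Gamma$ can be removed from the cost of an iteration.

\paragraph{Our Techniques.}
An order-preserving map that conserves mass is nonexpansive in $\ell_1$~\citep{CT1980}. The recent fixed-point algorithms of \citet{FK2026} and \citet{CD2026} can therefore halve the error of an approximate equilibrium. Combining this step with parametric search~\citep{M1979}, we approximate the equilibrium $p^*$ with an error that is small \emph{relative to its distance from any given point $r$}, however small that distance is.

The main idea is a choice of $r$ that turns this approximation into progress in the space of quantities. For each agent we keep an ellipsoid containing its demand set at $p^*$, and we compute transfers at which the agent would demand the center of the ellipsoid. These transfers define indifference equations, and a spanning tree of the equations determines $r$. Either $r=p^*$, or the approximation exposes a violated equation. This gives a cut of one ellipsoid or splits a block of equations. Since quantities are bounded integers, both events occur only polynomially often.

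\subsection{Other Related Work}

\citet{DHW2015} and \citet{BEF2024} give polynomial-time algorithms for piecewise-linear transfers, with unit-demand and gross-substitutes buyers of individual items, respectively. Applying such results to multi-unit markets requires listing every unit separately. Frictionless trading networks reduce to M-convex submodular flow~\citep{CEV2021}. The scaling algorithm of \citet{IMM2005} for that problem has a running time that depends on the logarithm of the function values, which our bound avoids. Linear programming has recently been solved in strongly polynomial time~\citep{O2026}, but we know of no reduction from equilibrium with frictions to it.

Running times that depend on the coefficients of the constraints but not on the objective go back to \citet{T1986}, and $\Gamma$ plays the role of those coefficients here. Our ellipsoid update is a shallow cut~\citep{GLS1988}. The idea of cutting only in directions of large width, which bounds the number of cuts without a lower bound on volume, is taken from the work of \citet{CLP2020} on dynamic pricing. Our $\Omega(\log C)$ bound is in the spirit of \citet{H1994}.

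\section{Preliminaries}

We write $y(S)=\sum_{e\in S}y_e$, and $\chi_S$ for the characteristic vector of $S$. The norm $\|\cdot\|$ is the maximum norm. An \emph{operation} is an exact real arithmetic operation, a comparison, a square root, or an oracle call. Square roots are available in the model of \citet{OS2026} through $\log$ and $\exp$.

\subsection{M-concave Functions}

Let $v\colon\Z^V\to\R\cup\{-\infty\}$ have a finite nonempty domain. It is \emph{M-concave} if, for all $y,y'\in\dom v$ and all $f$ with $y_f>y'_f$, there is $g$ with $y_g<y'_g$ and
\begin{equation}\label{eq:exchange}
v(y-\chi_f+\chi_g)+v(y'+\chi_f-\chi_g)\ge v(y)+v(y').
\end{equation}
Its demand set at $\pi\in\R^V$ is $D(\pi)=\argmax_y\{v(y)-\langle\pi,y\rangle\}$. M-concavity is preserved by translations, direct sums, addition of linear functions, and restriction to an integral box that meets the domain.

\begin{fact}[\citealp{M2003,F2005}]\label{fact:structure}
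Let $v$ be M-concave.
\begin{enumerate}[label={\rm(\roman*)}]
\item The sets $\dom v$ and $D(\pi)$ are the sets of integer points of integral base polytopes.
\item A point $y\in\dom v$ lies in $D(\pi)$ if and only if $v(y-\chi_e+\chi_f)-v(y)\le\pi_f-\pi_e$ for all $e,f$.
\item A sum of integral base polytopes is an integral base polytope, and each of its integer points is a sum of integer points of the summands.
\item An integral base polytope $B$ meets an integral box $[l,u]$ if and only if $l(S)\le\max_{y\in B}y(S)$ and $u(S)\ge\min_{y\in B}y(S)$ for all $S$. In that case the intersection is an integral base polytope. Given an oracle for $\max_{y\in B}y(S)$, a violated set or an integer point of the intersection can be found in strongly polynomial time.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:algorithms}
Suppose each function below is given by a value oracle and a point of its domain.
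\begin{enumerate}[label={\rm(\roman*)}]
\item {\rm\citep{S2004}} An M-concave function with domain in $[-U,U]^V$ can be maximized in $\poly(|V|,\log U)$ operations, using the function values only through comparisons.
\item {\rm\citep{M1996}} The sum of two M-concave functions with domains in $\{0,1\}^W$ can be maximized in $\poly(|W|)$ operations.
\end{enumerate}
\end{fact}

\subsection{Fixed Points of Nonexpansive Maps}

We use the case $p=1$ of \citet[Theorem~1]{FK2026}. \citet{CD2026} prove a real-arithmetic version.

\begin{theorem}[\citealp{FK2026}]\label{thm:fixed}
Let $F\colon[0,1]^m\to[0,1]^m$ be nonexpansive in $\ell_1$, and let $0<\eta<1$. Suppose $F$ can be evaluated at dyadic points to any requested number of bits. A deterministic algorithm finds a dyadic $x$ with $\|F(x)-x\|_1\le\eta$, using $\poly(m,\log(1/\eta))$ evaluations and bit operations.
\end{theorem}

\section{Our Model and Demand Structures}\label{sec:model}

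This section states the model and describes the minimum equilibrium by a condition that is stable under perturbation. The proofs are in Appendix~\ref{app:model}.

\subsection{Our Model}

A trading network is a loopless directed multigraph without isolated vertices. Its vertices are agents, and its $m\ge1$ edges are trades, directed from seller to buyer. Let $E$ be the set of trades and $\delta(i)$ the set of trades of agent $i$. Trade $e$ has an integer capacity $c_e\le C$, where $C\ge2$.

We record sales as negative quantities. A bundle of agent $i$ is thus a vector $y\in\Z^{\delta(i)}$ with $0\le y_e\le c_e$ on purchases and $-c_e\le y_e\le0$ on sales. At prices $p\in\R_+^E$ it has utility
\[
v_i(y)-\sum_{e\in\delta(i)}q_{ie}(p_e)\,y_e .
\]
The vector $p$ is an \emph{equilibrium price vector} if the agents have utility-maximizing bundles that sum to zero. The assumption on valuations is that of \citet{OS2026}.

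\begin{assumption}\label{ass:val}
Each $v_i$ takes values in $\R\cup\{-\infty\}$, satisfies $v_i(0)=0$, is nondecreasing in purchases, and is M$^\natural$-concave. The last condition means that $v_i$ becomes M-concave when a coordinate $y_0=-y(\delta(i))$ is appended.
\end{assumption}

\begin{assumption}\label{ass:tr}
Each $q_{ie}$ is an increasing bijection of $\R_+$. A number $\Gamma\ge1$ is given such that, for each trade $e$ with seller $i$ and buyer $j$,
\[
\frac1\Gamma\le\frac{q_{je}(t)-q_{je}(s)}{q_{ie}(t)-q_{ie}(s)}\le\Gamma\qquad(0\le s<t).
\]
\end{assumption}

We have oracles for $v_i$, $q_{ie}$, and $q_{ie}^{-1}$. Every instance of \citet{OS2026} satisfies Assumption~\ref{ass:tr}: take for $\Gamma$ the largest ratio between the two slopes of a trade at a common price. For such instances, the transfer oracles amount to a binary search among the linear pieces.

It is convenient to work with the following normal form.

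\begin{definition}\label{def:market}
A \emph{market} with parameters $C\ge2$ and $L\ge1$ has a set $E$ of $m$ goods and $n$ agents. Agent $i$ has:
\begin{itemize}
\item a set $E_i\subseteq E$, where we put $V_i=E_i\cup\{0\}$;
\item an M-concave valuation $v_i$ on $\Z^{V_i}$, with a known point of its domain, such that $y(V_i)=0$ and $|y_e|\le C$ for all $y\in\dom v_i$ and $e\in E_i$;
\item transfers $q_{ie}\colon\R\to\R$ for $e\in E_i$, with $t-s\le q_{ie}(t)-q_{ie}(s)\le L(t-s)$ for $s<t$.
\end{itemize}
For a profile $y=(y_i)$, let $z(y)\in\R^E$ be given by $z_e(y)=\sum_{i:\,e\in E_i}y_{ie}$. We require that some profile with $y_i\in\conv\dom v_i$ has $z(y)\in(0,1/m)^E$.
\end{definition}

Let $D_i$ denote the demand correspondence of $v_i$. Put $q_{i0}\equiv0$ and $p_0=0$, and write $q_i(p)=(q_{ie}(p_e))_{e\in V_i}$. A vector $p\in\R^E$ \emph{clears} the market if $z(y)=0$ for some bundles $y_i\in D_i(q_i(p))$.

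A trading network is turned into a market as follows. For a trade $e$ with seller $i$, take $q_{ie}(p_e)/\Gamma$ as the new price of $e$. This is an increasing bijection of $\R_+$, after which both transfers of $e$ satisfy Definition~\ref{def:market} with $L=\Gamma^2$. Extend them by $q(t)=t$ for $t<0$. Add a \emph{reserve buyer} with identity transfers and valuation $0$ on $\{0,\dots,C+1\}^E$, and append the coordinate $0$ to all valuations. The last requirement of Definition~\ref{def:market} holds, since the reserve buyer can take $1/(2m)$ of every good while all other agents take nothing.

\subsection{Demand Structures and Equilibrium Prices}

The first lemma is the familiar comparative statics of substitutes. We include a proof of the form that we need.

\begin{lemma}\label{lem:statics}
Let $v$ be M-concave with $y(V)=0$ on $\dom v$, and let $\pi,\pi'\in\R^V$.
\begin{enumerate}[label={\rm(\alph*)}]
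\item If $\pi\le\pi'$, $\pi_f=\pi'_f$, $y\in D(\pi)$, and $D(\pi')=\{y'\}$, then $y_f\le y'_f$.
\item Let $S=\{e:\pi'_e-\pi_e>\theta\}$ for some $\theta\in\R$. Then $y'(S)\le y(S)$ for all $y\in\conv D(\pi)$ and $y'\in\conv D(\pi')$.
\end{enumerate}
\end{lemma}

We call a set $S$ as in~(b) an \emph{upper level set} of $\pi'-\pi$.

To single out the minimum equilibrium, we ask for a small positive excess demand for every good.

\begin{definition}
Let $h\ge0$. A profile $y$ is \emph{$h$-demanded} at $p$ if each $y_i$ is a convex combination of bundles from the sets $D_i(\pi)$ with $\|\pi-q_i(p)\|\le h$. The vector $p$ is \emph{$h$-balanced} if some such profile has $z(y)\in(0,1/m)^E$. It is \emph{balanced} if it is $0$-balanced.
\end{definition}

\begin{lemma}\label{lem:minimum}
A balanced vector clears the market and is componentwise at most every clearing vector. If the market comes from a trading network, a balanced vector is the minimum equilibrium price vector of the network, expressed in the new prices.
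\end{lemma}

Throughout, put $\kappa=4mL^m$.

\begin{lemma}\label{lem:proximity}
Let $y$ be $h$-demanded at $p$, and let $y'$ be $h$-demanded at $p'$. Suppose that $z_e(y)>0$ and $z_e(y')<1/m$ whenever $p_e>p'_e$. Then $p\le p'+\kappa h\ones$. In particular, any two $h$-balanced vectors are within distance $\kappa h$.
\end{lemma}

\section{Our Algorithm}\label{sec:algorithm}

Proofs not given in this section are in Appendix~\ref{app:algorithm}.

\subsection{Overview}

Our main result is the following.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:val} and~\ref{ass:tr}, a trading network has a minimum equilibrium price vector. A deterministic algorithm computes it exactly in $O(m^3\log(mC))$ iterations and $\poly(m,\log C,\log\Gamma)$ operations.
\end{theorem}

It is a special case of a statement about markets. Put $d_i=|V_i|$.

\begin{theorem}\label{thm:market}
Every market has a unique balanced vector $p^*$. Algorithm~\ref{alg:main} returns $p^*$ after $O\bigl(\sum_i d_i^3\log(d_iC)\bigr)$ iterations and $\poly(n,m,\log C,\log L)$ operations.
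\end{theorem}

Write $D_i^*=D_i(q_i(p^*))$. For each agent $i$, the algorithm maintains three objects.
\begin{itemize}
\item An \emph{ellipsoid} $\{y:(y-b_i)^\top A_i(y-b_i)\le1\}\subseteq\R^{V_i}$ containing $D_i^*$. Its half-width in direction $a$ is $w_i(a)=(a^\top A_i^{-1}a)^{1/2}$.
\item An \emph{anchor} $\pi_i\in\R^{V_i}$, together with a point $\bar y_i\in\conv D_i(\pi_i)$ close to the center $b_i$.
\item A \emph{chain} $\mathcal C_i$ of upper level sets $S$ of the unknown vector $\Delta_i=q_i(p^*)-\pi_i$, each satisfying $w_i(\chi_S)<1/2$.
\end{itemize}
The differences of consecutive members of $\mathcal C_i\cup\{\emptyset,V_i\}$ partition $V_i$. We call them the \emph{blocks} of $i$. The \emph{block graph} has vertex set $E\cup\{0\}$. It has an edge $\{e,f\}$ labeled $i$ whenever $e$ and $f$ lie in one block of $i$.

The algorithm guesses that $\Delta_i$ is constant on every block, and tests the guess with the following procedure.

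\begin{theorem}\label{thm:locate}
Given $r\in\R^E$ and $\Lambda\ge1$, a procedure $\textsc{Locate}(r,\Lambda)$ computes $p$ and $\varepsilon$ with
\[
\|p-p^*\|\le\varepsilon\le\|r-p^*\|/\Lambda,
\]
where $\varepsilon=0$ only if $r=p^*$. It uses $\poly(n,m,\log C,\log L,\log\Lambda)$ operations.
\end{theorem}

Theorem~\ref{thm:locate} is proved in Section~\ref{sec:locate}. The procedures \textsc{Cut} and \textsc{Anchor} are defined in Section~\ref{sec:ellipsoid}.

\begin{algorithm}[t]
\caption{\textsc{Exact Balanced Prices}}\label{alg:main}
\begin{algorithmic}[1]
\STATE For each $i$, set $b_i\leftarrow0$, $A_i\leftarrow(2d_iC)^{-2}I$, and $\mathcal C_i\leftarrow\emptyset$, and run $\textsc{Anchor}(i)$.
\LOOP
\STATE Choose a spanning tree of the block graph. Starting from vertex $0$, solve for $r$ the equations $q_{ie}(r_e)-\pi_{ie}=q_{if}(r_f)-\pi_{if}$, one for each tree edge $\{e,f\}$ with label $i$.
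\STATE Set $(p,\varepsilon)\leftarrow\textsc{Locate}\bigl(r,\,2m(m+2)L^{m+1}\bigr)$. If $\varepsilon=0$, \textbf{return} $r$.
\STATE Put $\hat\Delta_i=q_i(p)-\pi_i$ for each $i$. Find $i$ and $S\subseteq V_i$ such that $S$ splits a block of $i$ and $\min_{e\in S}\hat\Delta_{ie}-\max_{e\in V_i\setminus S}\hat\Delta_{ie}>2L\varepsilon$.
\IF{$w_i(\chi_S)<1/2$}
\STATE Add $S$ to $\mathcal C_i$.
\ELSE
\STATE Run $\textsc{Cut}(i,\chi_S)$ and then $\textsc{Anchor}(i)$, and set $\mathcal C_i\leftarrow\emptyset$.
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{remark}
The running maximum of the vectors $p-\varepsilon\ones$ is an ascending sequence of lower bounds on $p^*$. Algorithm~\ref{alg:main} is nevertheless not an ascending auction, since it examines trial prices and queries values. Proposition~\ref{prop:lower}(b) shows that demand-type queries alone cannot give our bound.
\end{remark}

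\subsection{Locating the Equilibrium Relative to a Point}\label{sec:locate}

We first show how to halve the error of an approximately balanced vector.

\begin{lemma}\label{lem:refine}
Given $r\in\R^E$ and $h>0$, a procedure $\textsc{Refine}(r,h)$ either fails or returns an $(h/2)$-balanced vector $p$ with $\|p-r\|\le2\kappa h$. It does not fail if $r$ is $h$-balanced. It uses $\poly(n,m,\log C,\log L)$ operations.
\end{lemma}

\begin{proof}
Let $Y_i(p)$ be the lexicographically largest bundle of $D_i(q_i(p))$. For all small $\zeta>0$, it is the only bundle demanded at $q_i(p)-(\zeta,\zeta^2,\dots)$. Hence Fact~\ref{fact:algorithms}(i) computes it, if ties in utility are broken lexicographically. Moreover, by Lemma~\ref{lem:statics}(a), raising $p_e$ weakly raises every coordinate of $Y_i(p)$ other than $e$, including coordinate $0$.

Let $K$ be the least power of two with $K\ge8L\kappa$. For $x\in[0,1]^E$, define
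\[
P(x)=r+2\kappa h\,(2x-\ones),\qquad
y_i(x)=\int_0^1Y_i\Bigl(P\bigl(\lfloor Kx+\theta\ones\rfloor/K\bigr)\Bigr)\,d\theta .
\]
The integrand involves at most $m+1$ price vectors, so $y(x)$ can be computed exactly. These vectors lie within $4\kappa h/K$ of $P(x)$. Therefore $y(x)$ is $(h/2)$-demanded at $P(x)$.

Put $Z(x)=z(y(x))-\ones/(2m)$ and $W=2nCK$. Suppose $x_e$ increases by $t$. The $e$th coordinate of $\lfloor Kx+\theta\ones\rfloor$ then increases by $Kt$ on average, and each unit step lowers the total demand for $e$ by at most $2nC$. So $Z_e$ falls by some $\alpha\le Wt$. The other coordinates of $Z$ weakly rise. They rise by at most $\alpha$ in total, because bundles sum to zero and their $0$th coordinates weakly rise. Consequently $x+Z(x)/W$ moves by at most $(t-\alpha/W)+\alpha/W=t$ in $\ell_1$.

Let $F(x)$ be $x+Z(x)/W$ clipped to $[0,1]^E$. Changing one coordinate at a time shows that $F$ is nonexpansive in $\ell_1$. Apply Theorem~\ref{thm:fixed} with $\eta=1/(8mW)$. Let $x$ be its output, and put $p=P(x)$ and $y=y(x)$. Return $p$ if $z(y)\in(0,1/m)^E$, and fail otherwise.

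If $x_e\ge1/4$, then $|F_e(x)-x_e|\le\eta<1/4$ forces $Z_e(x)\ge-W\eta=-1/(8m)$. Likewise, $x_e\le3/4$ forces $Z_e(x)\le1/(8m)$. In terms of prices,
\begin{equation}\label{eq:signs}
p_e\ge r_e-\kappa h\ \Longrightarrow\ z_e(y)>0,
\qquad
p_e\le r_e+\kappa h\ \Longrightarrow\ z_e(y)<1/m .
\end{equation}
Now let $r$ be $h$-balanced. By~\eqref{eq:signs}, Lemma~\ref{lem:proximity} applies both to the pair $(p,r)$ and to the pair $(r,p)$. Thus $\|p-r\|\le\kappa h$. Using~\eqref{eq:signs} again gives $z(y)\in(0,1/m)^E$.
\end{proof}

\begin{corollary}\label{cor:exists}
Every market has a unique balanced vector.
\end{corollary}

\begin{proof}
By linear programming duality, every point of $\conv\dom v_i$ lies in $\conv D_i(\pi)$ for some $\pi$. By Definition~\ref{def:market}, the zero vector is therefore $h$-balanced for some $h>0$. Repeated use of Lemma~\ref{lem:refine} gives $(2^{-k}h)$-balanced vectors $p^k$ that form a Cauchy sequence. Let $p^*$ be its limit. Since domains are finite, $D_i(\pi)\subseteq D_i(q_i(p^*))$ for all $\pi$ near $q_i(p^*)$. For large $k$, the profile that witnesses $p^k$ is thus $0$-demanded at $p^*$. Uniqueness is Lemma~\ref{lem:proximity} with $h=0$.
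\end{proof}

To use \textsc{Refine} near a given point $r$, we must find the right starting scale. We do so in a frictionless market that agrees with the given one at $r$.

\begin{proof}[Proof of Theorem~\ref{thm:locate}]
Let $h^*$ be the infimum of all $h$ for which $r$ is $h$-balanced. The profile that witnesses $p^*$ is $(L\|r-p^*\|)$-demanded at $r$. Together with Lemma~\ref{lem:proximity}, this gives
\begin{equation}\label{eq:scale}
h^*/L\le\|r-p^*\|\le\kappa h^* .
\end{equation}

Consider the market with the same valuations and the transfers $t\mapsto q_{ie}(r_e)+t-r_e$. Whether $r$ is $h$-balanced depends only on the transfers at $r$, so $h^*$ is the same in both markets. Let $T(h)$ denote the run of $\textsc{Refine}(r,h)$ in this auxiliary market. If $T(h)$ succeeds, its profile is $(2\kappa h+h/2)$-demanded at $r$. Hence
\begin{equation}\label{eq:test}
T(h)\text{ fails}\ \Longrightarrow\ h\le h^*,
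\qquad
T(h)\text{ succeeds}\ \Longrightarrow\ h^*\le3\kappa h .
\end{equation}

The numbers $K$, $W$, and $\eta$ do not depend on $h$. The fixed-point algorithm and the final check see only rational averages of bundles. So $h$ influences the course of $T(h)$ only through the comparisons of utilities in Fact~\ref{fact:algorithms}(i). In the auxiliary market, each such comparison asks for the sign of a known affine function of $h$.

We now apply parametric search~\citep{M1979}. Maintain an open interval $(\alpha,\beta)$ with $\alpha\le h^*\le3\kappa\beta$, starting from $(0,\infty)$. Simulate $T(h)$ for all $h\in(\alpha,\beta)$ at once. When a comparison involves a nonconstant affine function with a root $s\in(\alpha,\beta)$, run $T(s)$. Set $\alpha\leftarrow s$ if it fails, and $\beta\leftarrow s$ if it succeeds. By~\eqref{eq:test} the invariant is preserved, and the comparison has a single outcome on the new interval. Monotonicity of $T$ is not needed.

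At the end, $T$ has the same outcome throughout $(\alpha,\beta)$. Put $H=\alpha$ if this outcome is success, and $H=\beta$ otherwise. Letting $h$ tend to $H$ in~\eqref{eq:test} and using the invariant, we obtain in both cases
\[
H\le h^*\le3\kappa H .
\]
In particular, $H$ is finite. The cost is at most quadratic in that of \textsc{Refine}.

If $H=0$, then $r=p^*$ by~\eqref{eq:scale}, and we return $(r,0)$. Otherwise $r$ is $4\kappa H$-balanced. Starting from $(r,4\kappa H)$, apply \textsc{Refine} in the original market $k=\lceil\log_2(4\kappa^2L\Lambda)\rceil$ times, halving $h$ each time. By Lemma~\ref{lem:proximity}, the result $p$ is within $\varepsilon=4\kappa^2H2^{-k}>0$ of $p^*$. By~\eqref{eq:scale}, $\varepsilon\le H/(L\Lambda)\le\|r-p^*\|/\Lambda$.
\end{proof}

\subsection{Ellipsoids and Anchors}\label{sec:ellipsoid}

Fix an agent $i$ and drop the index. Put $\tau=1/(16d)$ and $M=64d^2$. We call $a\in\{\chi_S,-\chi_S\}$ a \emph{valid cut} if
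\begin{equation}\label{eq:valid}
w(a)\ge1/M\qquad\text{and}\qquad\langle a,y-b\rangle\le\tau\,w(a)\quad\text{for all }y\in D^* .
\end{equation}
The procedure $\textsc{Cut}(i,a)$ replaces $(b,A)$ by
\[
b'=b-\tau\,\frac{A^{-1}a}{w(a)},\qquad
A'=\frac1{1+4\tau^2}\Bigl(A+\tau\,\frac{aa^\top}{w(a)^2}\Bigr).
\]

\begin{lemma}\label{lem:cuts}
Starting from the ellipsoid in Line~1, any sequence of valid cuts keeps $D^*$ inside the ellipsoid and has length $O(d^2\log(dC))$. Throughout, $\|b\|\le(dC)^{O(1)}$.
\end{lemma}

\begin{proof}
The initial ball contains $\dom v$. For one cut, put $u=A^{1/2}(y-b)$ with $y\in D^*$, and rotate so that $A^{-1/2}a$ is a positive multiple of the first unit vector. Then $\|u\|_2\le1$ and $-1\le u_1\le\tau$, and
\[
(1+4\tau^2)\,(y-b')^\top A'(y-b')\le1+2\tau u_1+\tau^2+\tau(u_1+\tau)^2 .
\]
The right side is convex in $u_1$. It equals $(1+\tau)(1-\tau)^2\le1$ at $u_1=-1$, and $1+3\tau^2+4\tau^3\le1+4\tau^2$ at $u_1=\tau$. So $y$ remains in the ellipsoid.

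Each cut multiplies $\det A$ by $(1+\tau)/(1+4\tau^2)^d\ge e^{\tau/2-4d\tau^2}=e^{\tau/4}$. Since $w(a)\ge1/M$, it raises $\tr A$ by at most $\tau dM^2$. After $t$ cuts, the inequality $\det A\le(\tr A/d)^d$ therefore gives
\[
t\tau/4\le d\,\ln\bigl(1+t\tau M^2(2dC)^2\bigr),
\]
so $t=O(d^2\log(dC))$. Finally, the least eigenvalue of $A$ is at least $(2dC)^{-2}(1+4\tau^2)^{-t}=(dC)^{-O(1)}$. As the ellipsoid meets $\dom v$, this bounds $\|b\|$.
\end{proof}

The next lemma finds transfers that support a point near the center exactly.

\begin{lemma}\label{lem:anchor}
Given $b$ with $\|b\|\le(dC)^{O(1)}$, one can find one of the following in $\poly(d,\log C)$ operations:
\begin{enumerate}[label={\rm(\alph*)}]
\item a vector $a\in\{\chi_S,-\chi_S\}$ with $\langle a,y-b\rangle\le-1/M$ for all $y\in\dom v$;
\item a vector $\pi$ and a point $\bar y\in\conv D(\pi)$ with $\|\bar y-b\|\le2/M$.
\end{enumerate}
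\end{lemma}

In case~(a), the vector $a$ is a valid cut. Indeed, the ellipsoid contains a point of $D^*\subseteq\dom v$, which forces $w(a)\ge1/M$. The procedure $\textsc{Anchor}(i)$ applies Lemma~\ref{lem:anchor} to the current center and performs the cut, until case~(b) occurs. It then stores $(\pi,\bar y)$.

\subsection{Proofs of Theorems~\ref{thm:market} and~\ref{thm:main}}

Assume that the ellipsoids, anchors, and chains have the properties listed in the overview at the start of an iteration. We show that the iteration can be carried out.

\begin{lemma}\label{lem:connected}
The block graph is connected.
\end{lemma}

\begin{proof}
For $S\in\mathcal C_i$ and $y\in D_i^*$, the integer $y(S)$ is within less than $1/2$ of $b_i(S)$. So it does not depend on $y$. As $y(V_i)=0$, the sum of $y$ over any block of $i$ is also a constant integer on $D_i^*$.

Suppose $X\subseteq E$ is a component that does not contain $0$. For each $i$, the set $X\cap V_i$ is a union of blocks. Thus $\sum_{e\in X}z_e(y)$ is an integer for every profile $y$ that is $0$-demanded at $p^*$. For the profile that witnesses $p^*$, however, this sum lies strictly between $0$ and $1$.
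\end{proof}

Each $q_{ie}$ with $e\ne0$ is a bijection of $\R$. So Line~3 determines $r$ with at most $m$ evaluations and $m$ inversions.

\begin{lemma}\label{lem:split}
If $\varepsilon>0$, then a pair $(i,S)$ as in Line~5 exists and can be found by sorting. Every such $S$ is an upper level set of $\Delta_i$.
\end{lemma}

\begin{proof}
Let $\xi$ be the maximum of $|\Delta_{ie}-\Delta_{if}|$ over the tree edges $\{e,f\}$ with their labels $i$. If $f$ is the parent of $e$, the equation in Line~3 can be rewritten as
\[
q_{ie}(r_e)-q_{ie}(p^*_e)=q_{if}(r_f)-q_{if}(p^*_f)-(\Delta_{ie}-\Delta_{if}).
\]
It follows that $|r_e-p^*_e|\le L|r_f-p^*_f|+\xi$. By induction from the root, $\|r-p^*\|\le mL^m\xi$. Theorem~\ref{thm:locate} and the choice of $\Lambda$ in Line~4 now give $\xi\ge2(m+2)L\varepsilon$.

We have $\|\hat\Delta_i-\Delta_i\|\le L\varepsilon$. On an edge attaining $\xi$, therefore, $|\hat\Delta_{ie}-\hat\Delta_{if}|\ge2(m+1)L\varepsilon$. The vector $\hat\Delta_i$ has at most $m+1$ entries. So, in sorted order, two consecutive entries between $\hat\Delta_{ie}$ and $\hat\Delta_{if}$ differ by more than $2L\varepsilon$. The coordinates above this gap form a set $S$ that contains exactly one of $e$ and $f$, and hence splits their block. Finally, any gap larger than $2L\varepsilon$ in $\hat\Delta_i$ remains positive in $\Delta_i$.
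\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:market}]
Existence and uniqueness are Corollary~\ref{cor:exists}. By Lemma~\ref{lem:split}, Line~7 preserves the invariants. In Line~9, the set $S$ is an upper level set of $q_i(p^*)-\pi_i$, and $w_i(\chi_S)\ge1/2$. By Lemmas~\ref{lem:statics}(b) and~\ref{lem:anchor}(b), every $y\in D_i^*$ satisfies
\[
y(S)\le\bar y_i(S)\le b_i(S)+2d_i/M=b_i(S)+\tau/2\le b_i(S)+\tau\,w_i(\chi_S).
\]
So the cut is valid, and Line~9 preserves the invariants as well.

By Lemma~\ref{lem:cuts}, agent $i$ undergoes $O(d_i^2\log(d_iC))$ cuts in total, including those made by \textsc{Anchor}. Each execution of Line~7 for $i$ increases its number of blocks, so at most $d_i-1$ of them occur with the same anchor. This proves the iteration bound. The algorithm stops only when $\varepsilon=0$, and then $r=p^*$. The bound on operations follows from Theorem~\ref{thm:locate} and Lemma~\ref{lem:anchor}.
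\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The market built from the network has parameters $C+1$ and $\Gamma^2$. It has at most $2m+1$ agents, and $\sum_id_i\le5m+1$. Apply Theorem~\ref{thm:market} and Lemma~\ref{lem:minimum}, and undo the change of prices with one inversion per trade.
\end{proof}

\begin{remark}
The allocation procedure of \citet{OS2026} uses only demand and exchange-capacity queries at the equilibrium prices. Fact~\ref{fact:algorithms}(i) and binary search answer them. An equilibrium allocation of maximum trade volume is therefore obtained within the same polynomial bound.
\end{remark}

\subsection{Lower Bounds}

\citet{OS2026} use three oracles. The first returns a demanded bundle at given prices. The second returns an exchange capacity within the demand set. The third returns the next point at which the demand set changes along an ascending ray.

\begin{proposition}\label{prop:lower}
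Consider deterministic algorithms that compute the minimum equilibrium price of one frictionless trade of capacity $C$.
\begin{enumerate}[label={\rm(\alph*)}]
\item With value oracles, at least $\log_2C-3$ queries are needed in the worst case.
\item With the three oracles above, at least $C/2$ queries are needed in the worst case when $C$ is even. The procedure of \citet{OS2026} can make $C/2$ price updates.
\end{enumerate}
\end{proposition}

\section{Applications to Single-Seller Markets}

A seller offers $s_e$ units of each good $e\in E$ to $n\ge2$ bidders, where $1\le s_e\le C$ and $|E|=m$. The goods are partitioned into $S_1$ and $S_2$. Bidder $i$ has a nondecreasing real valuation on the integer box $[0,s]$. We assume that it becomes M$^\natural$-concave when the coordinates in $S_2$ are negated. This is the substitutes-and-complements condition of \citet{SY2015}, and $S_2=\emptyset$ gives substitutes.

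Bidder $i$ pays $q_{ie}(p_e)$ per unit of $e$, where $q_{ie}$ is an increasing bijection of $\R_+$. We assume that the increments of any two bidders' payments for the same good differ by a factor of at most $\Gamma$. At an equilibrium, demanded bundles sum to $s$. For piecewise-linear payments, \citet{OS2026} reach the following equilibrium in finitely many steps.

\begin{theorem}\label{thm:single}
There is an equilibrium price vector that, among all equilibria, is least on $S_1$ and greatest on $S_2$. It can be computed exactly in $\poly(n,m,\log C,\log\Gamma)$ operations.
\end{theorem}

\begin{proof}
Take $q_{1e}(p_e)/\Gamma$ as the new price of $e$, and extend all payments by $q(t)=t$ for $t<0$. On $S_2$, negate quantities and prices, and replace each payment $q$ by $t\mapsto-q(-t)$. Utilities are unchanged. Let $\sigma$ be $s$ with its $S_2$-coordinates negated. Add an agent with identity transfers whose only bundle is $-\sigma$, and append the coordinate $0$ throughout.

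Since $n\ge2$, the vector $(\sigma+\ones/(2m))/n$ is a feasible fractional bundle for every bidder. So we have a market with $L=\Gamma^2$. Its clearing vectors correspond to the equilibria over all real prices. Before the change of sign, no equilibrium has a negative price: by monotonicity, every bidder would then demand the entire supply of that good. The claim follows from Lemma~\ref{lem:minimum} and Theorem~\ref{thm:market}.
\end{proof}

\section{Concluding Remarks}

We have replaced finite termination by a polynomial bound that is independent of the numerical valuations, and we have removed the assumption that transfers are piecewise linear. Both improvements come from measuring progress in quantities, which are discrete even when prices are not.

The statement that we do not reach is a bound of $\poly(m,\log C)$ operations for arbitrary $\Gamma$. Our iteration count is already independent of $\Gamma$. The parameter enters through Lemmas~\ref{lem:proximity} and~\ref{lem:split}, where an error may be amplified at every trade along a chain. We leave its removal open, even for linear transfers.

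\appendix

\section{Omitted Proofs in Section~\ref{sec:model}}\label{app:model}

\subsection{Proof of Lemma~\ref{lem:statics}}

\begin{proof}
(a) Suppose $y_f>y'_f$, and take $g$ as in~\eqref{eq:exchange}. Replace $y$ by $y-\chi_f+\chi_g$ at $\pi$, and $y'$ by $y'+\chi_f-\chi_g$ at $\pi'$. The total value does not fall, and the total payment changes by $\pi_g-\pi'_g\le0$. So both new bundles are demanded, contrary to $D(\pi')=\{y'\}$.

(b) We may assume $\emptyset\ne S\ne V$. Adding a multiple of $\ones$ to $\pi'$ does not change demand. So we may assume that $\pi'>\pi$ on $S$ and $\pi'<\pi$ on $V\setminus S$. It suffices to treat vertices $y$ and $y'$ of the two convex hulls. After arbitrarily small perturbations of $\pi$ and $\pi'$, which keep the strict inequalities, $y$ and $y'$ are the only demanded bundles.

Take $x\in D(\pi\wedge\pi')$, where $\wedge$ is the componentwise minimum. Part~(a) gives $x\le y$ on $S$ and $x\le y'$ on $V\setminus S$. Summing, $0=x(V)\le y(S)+y'(V\setminus S)=y(S)-y'(S)$.
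\end{proof}

\subsection{Proof of Lemma~\ref{lem:minimum}}

\begin{proof}
Let the profile $y$ witness that $p^*$ is balanced. Extend all bundles by zeros to $E\cup\{0\}$. By Fact~\ref{fact:structure}, $B=\sum_i\conv D_i(q_i(p^*))$ is an integral base polytope. It contains $\bar z=\sum_iy_i$. We have $\bar z(S)\ge0$ if $0\notin S$, and $\bar z(S)=-\bar z(E\setminus S)>-1$ if $0\in S$. So the integer $\max_{x\in B}x(S)$ is nonnegative for every $S$, and it is zero for $S=E\cup\{0\}$. This means that $0\in B$. By Fact~\ref{fact:structure}(iii), $p^*$ clears the market.

Let $p$ be a clearing vector, and put $S=\{e:p^*_e>p_e\}$. Then $S\cap V_i$ is an upper level set of $q_i(p^*)-q_i(p)$ for each $i$. Lemma~\ref{lem:statics}(b) gives $\bar z(S)\le0$, so $S=\emptyset$.

Now let the market come from a network. Every equilibrium of the network clears the market, with the reserve buyer taking nothing. It remains to show that $p^*$ is an equilibrium of the network. Fix clearing bundles at $p^*$.

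If $p^*_e<0$, the reserve buyer takes $C+1$ units of $e$, which is more than the seller can supply. Hence $p^*\ge0$, and the reserve buyer takes only goods of price zero. Give these units to the buyers of the corresponding trades. Each buyer then receives exactly what the seller sells, so capacities are respected. Payments do not change, and values do not fall by Assumption~\ref{ass:val}. The new bundles are therefore demanded, and they sum to zero.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:proximity}}

\begin{proof}
Put $t_0=0$ and $t_{k+1}=Lt_k+4h$, so that $t_m\le\kappa h$. Let $S_k=\{e\in E:p_e-p'_e>t_k\}$. If the claim fails, the $m+1$ nested sets $S_0\supseteq\dots\supseteq S_m$ are all nonempty. Then $S_k=S_{k+1}$ for some $k<m$. Call this set $S$.

Fix $i$, and let $\|\pi-q_i(p)\|\le h$ and $\|\pi'-q_i(p')\|\le h$. On $S\cap V_i$ we have $\pi-\pi'>t_{k+1}-2h=Lt_k+2h$. On the rest of $V_i$ we have $\pi-\pi'\le Lt_k+2h$. By Lemma~\ref{lem:statics}(b), the sum over $S\cap V_i$ of any bundle in $D_i(\pi)$ is at most that of any bundle in $D_i(\pi')$.

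This holds for all such $\pi$ and $\pi'$. So there is an integer $j_i$ with $y_i(S\cap V_i)\le j_i\le y'_i(S\cap V_i)$. Summing over agents gives
\[
0<\sum_{e\in S}z_e(y)\le\sum_ij_i\le\sum_{e\in S}z_e(y')<1,
\]
which is impossible.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:algorithm}}\label{app:algorithm}

\subsection{Proof of Lemma~\ref{lem:anchor}}

\begin{proof}
Let $B=\conv\dom v$. Fact~\ref{fact:algorithms}(i), applied to a linear function on $\dom v$, evaluates $\max_{y\in B}y(S)$. Compute $l=\lceil Mb\rceil-2\cdot\ones$ and $u=\lfloor Mb\rfloor+2\cdot\ones$ by binary search. Apply Fact~\ref{fact:structure}(iv) to $MB$ and $[l,u]$.

Since $l\le Mb-\ones$ and $u\ge Mb+\ones$, a violated set gives outcome~(a). Otherwise we obtain an integer point $x\in MB\cap[l,u]$. Put $\bar y=x/M$. Then $\bar y\in B$ and $\|\bar y-b\|\le2/M$.

Let $J=[\lfloor\bar y\rfloor,\lceil\bar y\rceil]$, and consider the problem
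\begin{equation}\label{eq:decompose}
\max\Bigl\{\sum_{k=1}^Mv(y^k)\ :\ y^1,\dots,y^M\in J\cap\Z^V,\ \sum_{k=1}^My^k=x\Bigr\}.
\end{equation}
After translation by $\lfloor\bar y\rfloor$, the variables form a $0/1$ vector indexed by $V\times\{1,\dots,M\}$. The objective is a direct sum of M-concave functions, and the constraint describes the bases of a partition matroid. Fact~\ref{fact:structure}(iv) provides a point of $J\cap\dom v$. So Fact~\ref{fact:algorithms}(ii) solves~\eqref{eq:decompose} in $\poly(d)$ further operations.

By linear programming duality, $\bar y\in\conv D(\pi')$ for some $\pi'$. By Fact~\ref{fact:structure}(iii) and~(iv), $x$ is a sum of $M$ points of $D(\pi')\cap J$. In particular, \eqref{eq:decompose} is feasible. All its feasible solutions have the same total payment at $\pi'$. Hence the optimal solution $(y^k)$ that we found consists of points of $D(\pi')$.

It follows that the system of difference constraints
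\[
\pi_f-\pi_e\ge v(y^k-\chi_e+\chi_f)-v(y^k)\qquad(e,f\in V,\ 1\le k\le M)
\]
is feasible. The Bellman--Ford algorithm finds a solution $\pi$. By Fact~\ref{fact:structure}(ii), every $y^k$ lies in $D(\pi)$. Thus $\bar y\in\conv D(\pi)$, which is outcome~(b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

\begin{proof}
(a) Let $C\ge8$ and $\zeta=C^{-C-3}$. The seller's cost for $x$ units is $x+\zeta x^2$, and the buyer's value is $x+g(x)$. An adversary builds the concave function $g$. Initially $g=0$. Let $[a,b]$ denote the current set of maximizers of $g$.

At the $t$th query, made at a quantity $x$, the adversary chooses integers $a<a'<b'<b$ with $x\notin(a',b')$ and $b'-a'\ge(b-a)/2-1$. It adds to $g$ the trapezoid that vanishes outside $(a,b)$ and equals $C^{-t}$ on $[a',b']$, and then answers. Earlier answers are unaffected. The nonzero slopes of this trapezoid have absolute values in $[C^{-t-1},C^{-t}]$. So $g$ stays concave and the buyer's valuation stays nondecreasing.

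Each of the first $a$ units is worth more to the buyer than it costs the seller, and each later unit is worth at most $1$, which is less than it costs. The minimum equilibrium price is therefore $1+\zeta\max\{2a-1,0\}$. After $t\le\log_2C-3$ queries we have $b-a\ge(C+2)2^{-t}-2\ge6$. One more trapezoid can then be added, which changes the price without changing any answer.

(b) Let $C=2k$. The seller can supply up to $k$ units at no cost, and no more. The buyer's marginal values, in increasing order, are $0<\beta_1<\dots<\beta_{2k}$. The minimum equilibrium price is $\beta_k$.

An adversary fixes $\beta_1,\beta_2,\dots$ in this order. At a query with price $p$, if no fixed value exceeds $p$, it fixes the next value at $p+1$. The demand set at $p$ and the next breakpoint above $p$ are then determined by the fixed values. So are the answers of all three oracles. After $k-1$ queries, $\beta_k$ is still undetermined. The procedure of \citet{OS2026} stops at each of $\beta_1,\dots,\beta_k$.
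\end{proof}

\end{document}
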